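# Sparse SSA Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static single assignment (SSA) form is the standard intermediate representation of optimizing compilers. The main step in constructing it is $\phi$-placement, which finds for each variable the points where its assignments merge. This takes linear time for one variable, and hence quadratic time for a whole program. Bilardi and Pingali [JACM 2003] gave an optimal algorithm for many variables in *structured* programs and left general programs as an open problem.

We show that the minimal SSA form of *any* program can be constructed in time linear in the size of the input and the output. More precisely, we use $O(n+\Delta)$ deterministic time, where $n$ is the size of the program and the *density* $\Delta$ is the number of distinct arguments of a $\phi$-function, summed over all $\phi$-functions. If the flow graph has bounded in-degree or excludes a fixed minor, this is $O(n+\Phi)$, where $\Phi$ is the number of $\phi$-functions. For unrestricted graphs, we prove that $\phi$-placement measured in $n+\Phi$ is equivalent to sparse Boolean matrix multiplication, and that the dependence on the density is necessary for online queries unless the OMv conjecture fails.

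The algorithm adapts the sparse state-set transitions of Bille and Gørtz from parse trees of regular expressions to dominator trees, and extends them from a single transition to a transitive closure.

## 1 Introduction

A program is in *static single assignment* (SSA) form if each variable is the target of exactly one assignment. To convert a program to this form, we give each assignment to a variable $x$ its own name. Where several names meet in the flow graph, we insert a *$\phi$-function*, such as $x_3=\phi(x_1,x_2)$, with one argument per incoming edge. The *$\phi$-placement problem* is to find these nodes for all variables. Compilers such as GCC and LLVM are organized around SSA form and use it for constant propagation, value numbering, and dead code elimination.

Let $n$ be the size of the program, $m$ the number of edges in its flow graph, and $k$ the number of variables. Cytron, Ferrante, Rosen, Wegman, and Zadeck [13] showed that if $x$ is assigned in the set of nodes $S_x$, then the $\phi$-functions for $x$ in *minimal* SSA form belong at the *iterated dominance frontier* $J(S_x)$. Their algorithm can take $\Theta(m^2)$ time for a single variable. Cytron and Ferrante [12] reduced this to almost linear time, and Sreedhar and Gao [25] and Pingali and Bilardi [23] to $O(m)$. For a whole program this gives $O(n+km)$, a quadratic bound even when the output has linear size.

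In 2003, Bilardi and Pingali [7] pointed out that repeating an optimal single-variable algorithm need not be optimal. For structured programs, they showed how to compute each $J(S_x)$ in $O(|S_x|+|J(S_x)|)$ time after linear preprocessing. They left the problem for general programs open.

We resolve it as follows. Measured by the size of the SSA form, linear time is possible for all programs. Measured by the number of $\phi$-functions alone, it is possible for a much larger class than the structured programs, while in full generality the problem is exactly as hard as sparse Boolean matrix multiplication.

### 1.1 Sparse SSA Construction

We consider three measures of the output. Let $\Phi$ be the number of $\phi$-functions, and let $\Psi$ be their total number of arguments, so that the SSA form has size $\Theta(n+\Psi)$. Let $\Delta(S_x)$ be the number of *distinct* arguments of a $\phi$-function, summed over the $\phi$-functions for $x$. The *density* of the program is
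$$\Delta=\sum_x \Delta(S_x).$$
Then $\Phi\le\Delta\le\Psi\le km$. For example, a switch statement with $t$ cases that each assign their own variable has $\Phi=t$, $\Delta=2t$, and $\Psi=t^2$. A straight-line program has $\Psi=0$, however large $km$ is.

We also use a *compact* SSA form. It fixes an order of the edges into each node and stores each argument list with run-length encoding. We will see that for a suitable order it has size $\Theta(n+\Delta)$.

### 1.2 Sparse Frontier Queries

A *frontier query* takes a set of nodes $S$ and returns $J(S)$. The two natural approaches are both too slow. Searching the dominator subtrees of $S$, as in [25], can take $\Omega(m)$ time and find nothing. Listing the dominance frontier of each node in $S\cup J(S)$ is slow because the frontiers overlap.

For instance, take a path $r,v_1,\dots,v_t$ and $t$ further nodes, each with an edge from $r$ and an edge from $v_t$. If $S$ is the path, then $\Delta(S)=2t$, but the frontiers have total size $t^2$.

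### 1.3 Results

All our algorithms are deterministic and run on a word RAM.

**Theorem 1.** *The minimal SSA form of any program can be constructed in compact form in $O(n+\Delta)$ time, and in explicit form in $O(n+\Psi)$ time. If the flow graph has bounded in-degree or excludes a fixed minor, the first bound is $O(n+\Phi)$.*

Both bounds are linear in the size of the input and the output, and both hold for irreducible flow graphs. Goto-free programs, including those with `break`, `continue`, and early `return`, have bounded treewidth [28], so the last statement applies to them.

The next two theorems describe what happens in general graphs when we count only the $\phi$-functions. The first concerns the query model of Bilardi and Pingali.

**Theorem 2.** *Assume the OMv conjecture and let $0<\epsilon<1$. No data structure with polynomial preprocessing time answers frontier queries in $O((|S|+|J(S)|)^{2-\epsilon})$ time, or in $O(|S|+|J(S)|+\Delta(S)^{1-\epsilon})$ time. This holds even for acyclic flow graphs of out-degree at most two.*

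The second concerns the case where all variables are known in advance. Here $\tilde O$ hides polylogarithmic factors.

**Theorem 3.** *For every constant $\mu\ge1$ the following are equivalent.*

1. *$\phi$-placement can be solved in $\tilde O((n+\Phi)^\mu)$ time.*
2. *Boolean matrices can be multiplied in $\tilde O(z^\mu)$ time, where $z$ is the total number of ones in the input and the output.*

Abboud, Bringmann, Fischer, and Künnemann [1] multiply Boolean matrices in deterministic $O(z^{1.3459})$ time. Hence $\phi$-placement takes $O((n+\Phi)^{1.346})$ time for all programs.

We obtain Theorem 1 from the following data structure.

**Theorem 4.** *A flow graph with $m$ edges can be preprocessed in $O(m)$ time and space so that, given a sorted set of nodes $S$, we can compute $J(S)$ in $O(|S|+\Delta(S))$ time. This is $O(|S|+|J(S)|)$ if the graph has bounded in-degree or excludes a fixed minor.*

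The order is the preorder of the dominator tree. One pass over the program produces all the sets $S_x$ in this order. An unsorted query must be sorted first.

Finally, *pruned* SSA form [11] omits the $\phi$-functions of dead variables. We show that Theorem 1 is unlikely to extend to it.

**Theorem 5.** *Assume the $k$-Cycle hypothesis and let $0<\epsilon<1$. Pruned SSA form cannot be constructed in $O(z^{2-\epsilon})$ time, where $z$ is the total size of the input and the output. This holds even for acyclic flow graphs of in-degree and out-degree at most two.*

### 1.4 Techniques

Our starting point is the algorithm of Bille and Gørtz [8] for sparse regular expression matching, from which we also take the terms *density*, *extent*, and *transition tree*. They compute the successors of a state set in the position automaton without listing its transitions. The transitions are described by vertical paths (extents) in the parse tree. The ancestors of the state set form a transition tree, and precomputed pointers lead to its relevant nodes. The nested ranges of these nodes are cut into disjoint intervals, which are searched by range minimum queries.

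Dominance frontiers are also described by vertical paths, now in the dominator tree [23]. Two new difficulties arise.

First, a position in a regular expression has one first extent, whereas a node in a flow graph has one path for each incoming edge. We trim these paths at lowest common ancestors and prove that a query meets at most $\Delta(S)$ of the trimmed paths. Trimming from the left and from the right also identifies the runs in the argument lists.

Second, we need a transitive closure. The nodes that cut the intervals are themselves the output of the query. We show that every output node on the transition tree is in $S$, is a child of a branching node, or is an entry of a loop containing a node of $S$. This lets us cut the intervals before the search starts. All other output nodes have disjoint subtrees, so they can be searched independently at the cost of a factor of two. The query thus needs no priority queue or predecessor search.

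### 1.5 Related Work

Many SSA algorithms are designed for restricted programs or for good practical performance, e.g., [9, 10, 14, 18]. To our knowledge, none has been shown to run in output-linear time on arbitrary programs. The quantity $\Delta(S)$ counts the edges into merge nodes in the sparse evaluation graph of Choi, Cytron, and Ferrante [11].

Several of our ingredients are known. The characterization of $J(S)$ by paths in Lemma 7 is due to Bilardi and Pingali [7], and strong components among siblings in the dominator tree are used in [7, 12]. Our loops are closely related to those of Sreedhar, Gao, and Lee [26], and we compute them by a union-find search in the style of Tarjan [27] and Ramalingam [24]. The trimming is a tree version of Muthukrishnan's method for reporting distinct colors [22]. We prove the versions that we need.

### 1.6 Outline

Sections 2 and 3 give definitions and basic properties of dominator trees. Section 4 develops the structure behind our query algorithm, which we present in Section 5. We prove Theorem 1 in Section 6 and give the algorithm based on matrix multiplication in Section 7. Section 8 contains the lower bounds.

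## 2 Flow Graphs and SSA Form

**Programs.** A *flow graph* $G=(V,E,r)$ is a directed graph in which every node is reachable from $r$ and no edge enters $r$. We allow self-loops but not parallel edges. An edge $(u,w)$ has *tail* $u$ and *head* $w$. Minors refer to the underlying undirected graph.

A *program* is a flow graph with a sequence of statements in each node. Its size $n$ is $m=|E|$ plus the total length of the statements. The variables are numbered $1,\dots,k$, and each has an initial assignment in $r$. Accordingly, all query sets $S$ contain $r$.

**Dominators.** A node $v$ *dominates* $u$, written $v\preceq u$, if every path from $r$ to $u$ contains $v$. We write $v\prec u$ if also $v\ne u$. This is the ancestor relation of a tree $D$ with root $r$, the *dominator tree*. Unless stated otherwise, tree terminology refers to $D$. We write $\mathsf{par}(v)$ for the parent of $v$, $D(v)$ for the set of its descendants including $v$, and $D^-(v)=D(v)\setminus\{v\}$. We fix a preorder of $D$.

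**SSA Form.** The *dominance frontier* of $v$ is
$$\mathsf{DF}(v)=\{w \mid v\preceq u \text{ for some edge } (u,w), \text{ and } v\not\prec w\}.$$
We extend $\mathsf{DF}$ to sets by union. The iterated dominance frontier $J(S)$ is the least set $J$ with $\mathsf{DF}(S\cup J)\subseteq J$, and for this set equality holds.

Throughout, $K=S\cup J(S)$. The *owner* of a node $u$, written $\mathsf{own}(u)$, is its lowest ancestor in $K$.

The minimal SSA form [13] has a $\phi$-function for $x$ at the start of each node $w\in J(S_x)$. Its argument for the edge $(u,w)$ is the name given to the last assignment to $x$, ordinary or $\phi$, in $\mathsf{own}(u)$. Thus
$$\Delta(S)=\bigl|\{(\mathsf{own}(u),w)\mid (u,w)\in E,\ w\in J(S)\}\bigr|.$$

A variable is *live* at $w$ if, in the original program, some path from the start of $w$ reaches a use of it before any assignment to it. The pruned form keeps a $\phi$-function only if its variable is live at its node.

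**Tools.** We use the following results.

- The dominator tree can be computed in $O(m)$ time [3].
- After linear preprocessing, lowest common ancestor ($\mathsf{lca}$), level ancestor, and range minimum queries take constant time [5, 6].
- In a fixed rooted tree with $t$ nodes, any online sequence of $q$ operations that flag a non-root node or return the lowest unflagged ancestor of a node takes $O(t+q)$ time [15].

## 3 Flow Graphs as Trees

We begin with three standard facts.

**Lemma 6.**

1. *If $(u,w)\in E$ then $\mathsf{par}(w)\preceq u$. Hence an edge that enters $D(v)$ from outside has head $v$.*
2. *If $v\preceq u$ then $G$ has a path from $v$ to $u$ inside $D(v)$.*
3. *$w\in\mathsf{DF}(v)$ iff there is an edge $(u,w)$ with $\mathsf{par}(w)\prec v\preceq u$.*

*Proof.* (1) A path from $r$ to $u$ avoiding $\mathsf{par}(w)$ would extend to such a path to $w$. If $w\in D^-(v)$, then $v\preceq\mathsf{par}(w)\preceq u$, so the edge starts in $D(v)$.

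(2) Take a path from $r$ to $u$ and its suffix from the last occurrence of $v$. If the suffix left $D(v)$, it would have to return through $v$ by (1).

(3) For an edge $(u,w)$ with $v\preceq u$, both $v$ and $\mathsf{par}(w)$ are ancestors of $u$. So exactly one of $v\preceq\mathsf{par}(w)$ and $\mathsf{par}(w)\prec v$ holds, and the first is equivalent to $v\prec w$. ∎

A *merge path* to $w$ is a path in $G$ with at least one edge that ends in $w$ and lies in $D^-(\mathsf{par}(w))$. It need not be simple.

**Lemma 7.**

1. *If a path starts in $S$ and lies in $D^-(a)$, then each of its nodes has an ancestor in $K\cap D^-(a)$.*
2. *$w\in J(S)$ iff there is a merge path to $w$ from a node of $S$.*

*Proof.* (1) We use induction along the path. The first node is in $K$. Let $(u,u')$ be an edge of the path and let $v\in K\cap D^-(a)$ be an ancestor of $u$. Either $v\prec u'$, or $u'\in\mathsf{DF}(v)\subseteq K$. In both cases the claim holds for $u'$.

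(2) Suppose a merge path from $S$ has last edge $(u,w)$. By (1) there is a $v\in K$ with $\mathsf{par}(w)\prec v\preceq u$, so $w\in\mathsf{DF}(v)\subseteq J(S)$.

Conversely, let $W$ be the set of nodes with a merge path from $S$. It suffices to show that $\mathsf{DF}(S\cup W)\subseteq W$. Let $w\in\mathsf{DF}(v)$. By Lemma 6(2) and (3) there is a merge path from $v$ to $w$. If $v\in S$ we are done. If $v\in W$, we prepend a merge path from $S$ to $v$. It lies in $D^-(\mathsf{par}(v))$, which is contained in $D^-(\mathsf{par}(w))$ since $\mathsf{par}(w)\prec v$. ∎

Next we bound the density in restricted graphs.

**Lemma 8.** *If $G$ has bounded in-degree or excludes a fixed minor, then $\Delta(S)=O(|S|+|J(S)|)$.*

*Proof.* If all in-degrees are at most $d$, then $\Delta(S)\le d|J(S)|$.

For the second case, partition $V$ into classes by owner. Consider an edge $(u',u)$ with $u\notin K$. By Lemma 6(3), no $v\in K$ satisfies $\mathsf{par}(u)\prec v\preceq u'$. Therefore
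$$\mathsf{own}(u')=\mathsf{own}(\mathsf{par}(u))=\mathsf{own}(u).$$
Now follow a path from $r$ to any node $u$ backwards until it first meets $K$. The owner does not change on the way, so we stop at $\mathsf{own}(u)$. Thus each class is connected.

Contracting the classes gives a simple minor of $G$ on $|K|$ nodes. By Mader's theorem [21], a simple graph that excludes a fixed minor has a linear number of edges, so this minor has $O(|K|)$ edges. A pair $(v,w)$ counted by $\Delta(S)$ either has $v=w$ or is one of the two orientations of such an edge. ∎

## 4 Extents, Loops, and Transition Trees

This section proves the structural properties used by the query algorithm. We fix a query set $S$.

### 4.1 Extents

Let $w\ne r$ have predecessors $u_1,\dots,u_d$ in preorder, and let $e_i=(u_i,w)$. Put $a_0=a_d=\mathsf{par}(w)$, and $a_i=\mathsf{lca}(u_i,u_{i+1})$ for $0<i<d$. By Lemma 6(1), $\mathsf{par}(w)\preceq a_i$ for all $i$. The *left extent* and *right extent* of $e_i$ are the possibly empty vertical paths
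$$\mathsf{left}(e_i)=\{v\mid a_{i-1}\prec v\preceq u_i\},\qquad \mathsf{right}(e_i)=\{v\mid a_i\prec v\preceq u_i\}.$$

Subtrees are contiguous in preorder. Hence $v\in\mathsf{left}(e_i)$ iff $\mathsf{par}(w)\prec v$ and $u_i$ is the first predecessor of $w$ in $D(v)$. The same holds for right extents with "last" in place of "first".

Let $E_L(S)$ be the set of edges whose left extent meets $K$, and define $E_R(S)$ likewise.

**Lemma 9.**

1. *$w\in\mathsf{DF}(v)$ iff $v$ is in the left extent of an edge into $w$. In particular, $J(S)$ is the set of heads of $E_L(S)$.*
2. *$|E_L(S)|\le\Delta(S)$.*
3. *For $1<i\le d$, we have $\mathsf{own}(u_{i-1})\ne\mathsf{own}(u_i)$ iff $e_{i-1}\in E_R(S)$ or $e_i\in E_L(S)$.*

*Statements 1 and 2 also hold for right extents.*

*Proof.* (1) By Lemma 6(3), $w\in\mathsf{DF}(v)$ iff $\mathsf{par}(w)\prec v$ and $w$ has a predecessor in $D(v)$. Take the first such predecessor.

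(2) Let $e=(u,w)$ have a node $v\in K$ in its left extent. Then $w\in J(S)$. Since $v\preceq\mathsf{own}(u)\preceq u$, the extent also contains $\mathsf{own}(u)$. So $u$ is the first predecessor of $w$ in $D(\mathsf{own}(u))$. The pair $(\mathsf{own}(u),w)$ therefore determines $e$, and this pair is counted by $\Delta(S)$. The arguments for right extents are symmetric.

(3) The set $\mathsf{right}(e_{i-1})\cup\mathsf{left}(e_i)$ is the tree path between $u_{i-1}$ and $u_i$ without its top node $a_{i-1}$. If it avoids $K$, both owners equal $\mathsf{own}(a_{i-1})$. Otherwise, one of the two nodes has its owner strictly below $a_{i-1}$, and this owner is not an ancestor of the other node. ∎

### 4.2 Loops

For $w\neq r$, define
$$\mathsf{loop}(w)=\{v\in D^-(w)\mid \text{there is a merge path from $v$ to $w$}\},$$
and let $\mathsf{loop}(r)=\emptyset$. In an irreducible graph the merge path may leave $D(w)$ and return through a sibling of $w$. Let $\mathsf{next}(v)$ be the lowest $w$ with $v\in\mathsf{loop}(w)$, or null if there is none.

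**Lemma 10.**

1. *If $v\in\mathsf{loop}(w)$ and $w\prec a\preceq v$, then $a\in\mathsf{loop}(w)$.*
2. *If $v\in\mathsf{loop}(a)$ and $a\in\mathsf{loop}(w)$, then $v\in\mathsf{loop}(w)$.*
3. *If $v\in\mathsf{loop}(w)$ and $(u,v)\in E$, then $u\in\mathsf{loop}(w)\cup\{w\}$.*

*Proof.* In each case we prepend a path inside $D(w)$ to a merge path to $w$. In (1) it is the path from $a$ to $v$ given by Lemma 6(2). In (2) it is the merge path from $v$ to $a$, which lies in $D^-(\mathsf{par}(a))\subseteq D(w)$. In (3) it is the edge $(u,v)$, whose tail is in $D(w)$ by Lemma 6(1). ∎

For a node $b$, let
$$Y(b)=\{w\prec b\mid \mathsf{loop}(w)\text{ contains a node of } S\cap D(b)\}.$$
This set depends on the query, but it can be listed with the query-independent $\mathsf{next}$ pointers.

**Lemma 11.** *If $y$ is the lowest node in $Y(b)$, then $Y(b)=\{y,\mathsf{next}(y),\mathsf{next}(\mathsf{next}(y)),\dots\}$.*

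*Proof.* Let $a\in Y(b)$ and $w\prec a$. If $w\in Y(b)$, then $a\in\mathsf{loop}(w)$ by Lemma 10(1). If $a\in\mathsf{loop}(w)$, then $w\in Y(b)$ by Lemma 10(2). So the lowest node of $Y(b)$ above $a$ is $\mathsf{next}(a)$, and there is none iff $\mathsf{next}(a)$ is null. ∎

### 4.3 Transition Trees

The *transition tree* $T$ consists of the nodes of $S$ and their ancestors. A node is *branching* if it has at least two children in $T$. The tree $T$ may be large, so we work with a small part of it. Define:

- $X_0$, consisting of $S$, the branching nodes, and the children in $T$ of the branching nodes;
- $Y=\{w\mid \mathsf{loop}(w)\cap S\ne\emptyset\}$;
- $X=X_0\cup Y$.

The *skeleton* is the tree on $X$ in which the parent of a node is its lowest proper ancestor in $X$. Its root is $r$.

**Lemma 12.** *We have $|X|=O(|S|+|J(S)|)$. The subtrees $D(w)$ for $w\in J(S)\setminus X$ are pairwise disjoint.*

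*Proof.* The leaves of $T$ are in $S$, so $|X_0|=O(|S|)$. By Lemma 7(2), $Y\subseteq J(S)$. This gives the size bound.

Let $w\in J(S)\setminus X$, and take a merge path from $s\in S$ to $w$. Then $\mathsf{par}(w)\prec s$, so $\mathsf{par}(w)\in T$. We have $s\ne w$ since $w\notin S$, and $s\notin D^-(w)$ since $w\notin Y$. So $s$ lies in the subtree of a sibling of $w$. If $w$ were in $T$, it would be a child of a branching node and hence in $X_0$. Thus $w\notin T$.

Finally, suppose $w\prec w'$ for two such nodes. Then $w\preceq\mathsf{par}(w')\in T$, so $w\in T$, a contradiction. ∎

## 5 Sparse Frontier Queries

We now show how to compute $E_L(S)$ in $O(|S|+\Delta(S))$ time. By Lemma 9(1) this gives $J(S)$. The same algorithm applied to right extents gives $E_R(S)$.

### 5.1 Data Structure

We store the following.

- The tree $D$ with depths and preorder numbers, and structures for $\mathsf{lca}$ and level ancestor queries.
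- An array $A$ of all edges, sorted by the preorder of their tails. For each node $v$ we store the boundaries of the possibly empty interval $I(v)$ of edges with tail in $D(v)$.
- An array $H$ with a range minimum structure. If $A[j]$ is the edge $e_i$ in the notation of Section 4.1, then $H[j]=\mathsf{depth}(a_{i-1})$.
- The pointers $\mathsf{next}(v)$.
- A constant number of work fields per node and edge. A query resets the fields it has used before it returns.

For $j\in I(v)$, we have $v\in\mathsf{left}(A[j])$ iff $H[j]<\mathsf{depth}(v)$. Given an interval $I\subseteq I(v)$, the operation $\mathsf{report}(I,v)$ lists the edges in $I$ whose left extent contains $v$. It finds a minimum of $H$ in $I$. If this value is less than $\mathsf{depth}(v)$, it lists the edge and recurses on both sides of it. The time is constant plus a constant per listed edge.

**Space and Preprocessing.** The space is $O(m)$. Everything except the $\mathsf{next}$ pointers is built in $O(m)$ time by bucket sorting and the tools of Section 2.

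**Lemma 13.** *The $\mathsf{next}$ pointers can be computed in $O(m)$ time.*

*Proof.* For each edge $e=(u,w)$ with $u\ne\mathsf{par}(w)$, let $c(e)$ be the child of $\mathsf{par}(w)$ that is an ancestor of $u$. Let $\Gamma$ be the graph on $V$ with the edges $(c(e),w)$.

For children $w$ and $c$ of a node $a$, there is a path from $w$ to $c$ in $\Gamma$ iff there is one in $G$ inside $D^-(a)$. Indeed, an edge of $\Gamma$ expands to such a path by Lemma 6(2). Conversely, by Lemma 6(1), a path in $D^-(a)$ can enter the subtree of another child only at its root, and each such step gives an edge of $\Gamma$.

Let $U(c)$ be the set of tails $u\ne c$ of edges $e=(u,w)$ such that $c(e)=c$ and $w$ is in the strong component of $c$ in $\Gamma$. This includes the case $w=c$. All these sets are computed in $O(m)$ time. We claim:

> $(*)$ $v\in\mathsf{loop}(c)$ iff there is a path inside $D^-(c)$, possibly with no edges, from $v$ to $U(c)$.

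Given such a path, we append the edge $(u,w)$ and a path from $w$ to $c$ inside $D^-(\mathsf{par}(c))$ to get a merge path. Conversely, let $(u,w)$ be the first edge of a merge path from $v$ to $c$ that leaves $D^-(c)$. By Lemma 6(1), $w$ is $c$ or a sibling of $c$, so $(c,w)$ is an edge of $\Gamma$. The rest of the merge path shows that $w$ reaches $c$ in $\Gamma$. So $u\in U(c)$, which proves $(*)$.

Initially all pointers are unset. Let $\mathsf{find}(u)$ be the lowest ancestor of $u$ whose pointer is unset. For each $c\ne r$ in postorder, we push $U(c)$ on an empty stack and repeat the following until the stack is empty.

> Pop a node $u$. While $v=\mathsf{find}(u)$ is different from $c$, set the pointer of $v$ to $c$ and push all predecessors of $v$.

Each pointer is set once. So there are $O(m)$ operations, and they take $O(m)$ time [15].

We show by induction that round $c$ sets exactly the pointers in $\mathsf{loop}(c)$ that were still unset. Since lower ancestors are processed first, this proves the lemma. Note that the pointer of $c$ is unset when round $c$ starts, as no proper ancestor of $c$ has been processed.

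By $(*)$ and Lemma 10(1) and (3), every pushed node is in $\mathsf{loop}(c)\cup\{c\}$, and every pointer set in the round belongs to a node in $\mathsf{loop}(c)$.

For the converse, let $Z$ be the set of nodes $u$ with $\mathsf{find}(u)=c$ at the end of the round. It contains all pushed nodes, and in particular $U(c)$. Let $v\in Z\setminus\{c\}$ and $(u,v)\in E$. We show that $u\in Z$.

- If the pointer of $v$ was set in this round, then $u$ was pushed.
- Otherwise it points to a node $c'$ with $c\prec c'\prec v$ and $v\in\mathsf{loop}(c')$. By Lemma 10(3) and (1), $u\in D(c')$ and every $z$ with $c'\prec z\preceq u$ is in $\mathsf{loop}(c')$. The pointers of these nodes are set, so $\mathsf{find}(u)=\mathsf{find}(c')$. This equals $c$, since $c'$ lies between $c$ and $v\in Z$.

By $(*)$, it follows that $\mathsf{loop}(c)\subseteq Z\setminus\{c\}$. So all pointers in $\mathsf{loop}(c)$ are set. ∎

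### 5.2 Constructing the Skeleton

**Lemma 14.** *Given $S$ in preorder, the skeleton, with children in preorder, can be built in $O(|X|)$ time.*

*Proof.* We first build the tree on $S$ and the branching nodes. This is the usual left-to-right stack scan with $\mathsf{lca}$ queries on consecutive nodes of $S$. One level ancestor query per edge below a branching node then gives the tree on $X_0$. This takes $O(|S|)$ time.

We insert the nodes of $Y\setminus X_0$ bottom-up. At the same time we compute, for each $a\in X_0$, the lowest node $y(a)$ of $Y(a)$, or null if $Y(a)$ is empty.

To process $a$, consider each child $b$ of $a$ in the tree on $X_0$. Follow the $\mathsf{next}$ pointers from $y(b)$ until the first node $z_b$ that is a proper ancestor of $a$, or until null. Insert the visited nodes that lie strictly between $a$ and $b$, in the order found. Then let $y(a)$ be the lowest of the nodes $z_b$ and, if $a\in S$, of $\mathsf{next}(a)$.

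By Lemma 11, $z_b$ is the lowest node of $Y(b)$ above $a$. The set $S\cap D(a)$ is the union of the sets $S\cap D(b)$ and possibly $\{a\}$, so $y(a)$ is correct.

Every node $w\in T\setminus X_0$ lies strictly between such a pair $a,b$, and satisfies $S\cap D(w)=S\cap D(b)$. Hence $w\in Y$ iff $w\in Y(b)$. By Lemma 11, we insert exactly $Y\setminus X_0$. Each walk visits at most two nodes that it does not insert, namely $a$ and $z_b$. The total time is therefore $O(|X|)$. ∎

### 5.3 Computing Frontiers

The *zone* of $a\in X$ is $I(a)$ minus the intervals $I(b)$ of its children $b$ in the skeleton. An edge is in the zone of $a$ iff $a$ is the lowest ancestor of its tail in $X$. So the zones partition $A$. A node with $t$ children has a zone of at most $t+1$ intervals, and we compute all $O(|X|)$ intervals from the skeleton.

The query *marks* the nodes known to be in $K$. Each $a\in X$ has a queue $Q(a)$ of marked skeleton children that wait to be searched. It also has a list $L(a)$ of intervals that have not been searched. We begin by marking $S$ and putting each node of $S\setminus\{r\}$ in the queue of its skeleton parent. We then call $\mathsf{visit}(r)$.

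$\mathsf{visit}(a)$:

1. Call $\mathsf{visit}(b)$ for each skeleton child $b$ of $a$.
2. While $Q(a)$ is not empty, remove a node $b$ from it, call $\mathsf{scan}(b,L(b))$, and empty $L(b)$.
3. Form $L(a)$ by concatenating the intervals of the zone of $a$ and the lists $L(b)$ of its skeleton children.

$\mathsf{scan}(v,L)$: Call $\mathsf{report}(I,v)$ for each interval $I$ in $L$. Output each reported edge $(u,w)$. If $w$ is unmarked, mark it and do the following.

- If $w\in X$, put $w$ in the queue of its skeleton parent.
- If $w\notin X$, call $\mathsf{scan}(w,\{I(w)\})$.

**Correctness.** The main point is that no node is discovered after its list has been passed upward.

**Lemma 15.** *The set of output edges is $E_L(S)$.*

*Proof.* All intervals in $L(b)$ are contained in $I(b)$. So $\mathsf{scan}(v,\cdot)$ reports only edges whose left extent contains $v$. By induction and Lemma 9(1), all marked nodes are in $K$ and all output edges are in $E_L(S)$.

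Next we show that every marked node other than $r$ is scanned. This is clear for nodes in $S$ and for nodes outside $X$. Let $b\in X$ have skeleton parent $a$. Suppose $b$ is marked during step 2 of $\mathsf{visit}(a')$, within the call $\mathsf{scan}(b',L(b'))$ for a skeleton child $b'$ of $a'$.

The nested calls give nodes $b'=v_0,\dots,v_t=b$ with $v_{j+1}\in\mathsf{DF}(v_j)$. By Lemma 6(3), $\mathsf{par}(v_{j+1})\preceq\mathsf{par}(v_j)$. Therefore
$$a\preceq\mathsf{par}(b)\preceq\mathsf{par}(b').$$
So $a$ is a proper ancestor of $b'$ in $X$, which gives $a\preceq a'$. Either $a=a'$, or $\mathsf{visit}(a)$ is still in step 1. In both cases $b$ is later removed from $Q(a)$ and scanned.

Let $M$ be the final set of marked nodes. Let $e=(u,w)$ be an edge whose left extent meets $M$, and let $v$ be the lowest ancestor of $u$ in $M$. Then $v\in\mathsf{left}(e)$. In particular $v\ne r$, so $v$ is scanned. We show that this scan reports $e$.

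*Case 1: $v\notin X$.* The scan searches $I(v)$, which contains $e$.

*Case 2: $v\in X$.* Let $b$ be the node whose zone contains $e$, so that $v\preceq b\preceq u$. By the choice of $v$, no skeleton node $z$ with $v\prec z\preceq b$ is ever marked. The lists of these nodes are thus never emptied in step 2. Hence the zone of $b$ is part of $L(v)$ when $v$ is scanned.

Let $W$ be the set of heads of the output edges, so $M=S\cup W$. By Lemma 9(1), we have shown that $\mathsf{DF}(S\cup W)\subseteq W$. Hence $J(S)\subseteq W$ and $M=K$, and all edges of $E_L(S)$ are output. ∎

**Complexity.** We use linked lists, so step 3 takes $O(|X|)$ time in total. Each node is scanned at most once.

A scan of a node in $X$ discards the intervals it searches. These scans thus search $O(|X|)$ disjoint intervals and report each edge at most once. The other scans search at most $|J(S)|$ intervals, which are disjoint by Lemma 12. They also report each edge at most once.

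The total time is $O(|X|+|J(S)|+|E_L(S)|)$, including removal of duplicates with the work fields. By Lemmas 9(2) and 12, and since $|J(S)|\le\Delta(S)$, this is $O(|S|+\Delta(S))$. Together with Lemma 8, this proves Theorem 4.

## 6 Constructing SSA Form

We build the data structure for left extents and for right extents. We then visit the nodes in preorder and append each node to the list of every variable it assigns. This gives all sets $S_x$ in sorted order in $O(n)$ time. For each variable we compute $E_L(S_x)$, $E_R(S_x)$, and $J(S_x)$, and insert the $\phi$-functions. This takes $O(n+\Delta)$ time. It remains to assign names.

**Finding the Runs.** Order the edges $e_1,\dots,e_d$ into each node $w$ as in Section 4.1. By Lemma 9(3), a run of equal arguments in the $\phi$-function for $x$ at $w$ starts at $e_i$ iff
$$i=1,\qquad\text{or}\qquad e_i\in E_L(S_x),\qquad\text{or}\qquad e_{i-1}\in E_R(S_x).$$
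We attach one *request* for $x$ to each such edge, with a pointer to the $\phi$-function. By Lemma 9(2), there are at most $\Phi+2\Delta\le3\Delta$ requests in total.

**Renaming.** We use the traversal of Cytron et al. [13]. It searches $D$ depth-first and keeps a stack of names for each variable. On entering $u$, it processes the statements of $u$ in order. It replaces each ordinary use by the top name of its variable, and pushes a new name for each assignment, including the $\phi$-functions. On leaving $u$, it pops these names.

After the statements of $u$ are processed, the top name for $x$ belongs to the last assignment in the owner of $u$ with respect to $S_x$. At this point the original algorithm fills in an argument of every $\phi$-function in every successor of $u$. We instead answer only the requests on the edges out of $u$.

Finally, for each node we go through $e_1,\dots,e_d$ in order and append each answer, with its index, to its $\phi$-function. This yields the compact form in $O(n+\Delta)$ time. Expanding the runs takes $O(\Psi)$ further time. Summing Lemma 8 over the variables gives $\Delta=O(n+\Phi)$ in the two restricted cases. Theorem 1 follows.

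## 7 Speeding Up Dense Instances

We now prove that statement 2 of Theorem 3 implies statement 1. Matrices are given as lists of their ones.

**Reduction to Reachability.** Take a heavy path decomposition of $D$ [16], and number the nodes consecutively along each heavy path. Call the dyadic intervals of this numbering *hubs*. Each node lies in $O(\log m)$ hubs. A vertical path meets $O(\log m)$ heavy paths, so it is a union of $O(\log^2m)$ hubs.

Build a directed graph $F$ on the nodes and the hubs. Each node has an edge to every hub that contains it. For each $e\in E$, every hub in the decomposition of $\mathsf{left}(e)$ has an edge to the head of $e$. Then $F$ has $\tilde O(m)$ edges. By Lemma 9(1), $w\in\mathsf{DF}(v)$ iff $F$ has a path of two edges from $v$ to $w$.

Let $R_x$ be the set of vertices of $F$ reachable from the hubs that meet $S_x$. It consists of $J(S_x)$ and the hubs that meet $S_x\cup J(S_x)$. Hence
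$$\sum_x|R_x|=\tilde O(n+\Phi),$$
and it suffices to compute the sets $R_x$.

**Reachability by Sparse Products.** Contract the strong components of $F$ and number them $1,\dots,q$ in topological order. Let $C$ be the resulting adjacency matrix. Let $P$ be the $k\times q$ Boolean matrix with $P[x,i]=1$ iff component $i$ contains a hub that meets $S_x$. We call $\mathsf{close}(1,q)$. The call $\mathsf{close}(i,j)$ does nothing if $i=j$. Otherwise it sets $h=\lfloor(i+j)/2\rfloor$ and does the following.

1. Call $\mathsf{close}(i,h)$.
2. Add the ones of the product $P[\cdot,i..h]\cdot C[i..h,\,h+1..j]$ to $P[\cdot,h+1..j]$.
3. Call $\mathsf{close}(h+1,j)$.

By induction, when $\mathsf{close}(i,j)$ starts, the columns before $i$ are correct and have been propagated along all edges into the components $i,\dots,j$. So column $i$ is correct when $\mathsf{close}(i,i)$ is called. At the end, row $x$ lists the components in $R_x$.

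On each of the $O(\log m)$ levels of the recursion, the calls use disjoint columns of $P$ and disjoint blocks of $C$. Each one in their inputs and outputs is a one of $C$ or of the final matrix $P$. The sizes $z_1,z_2,\dots$ of the products on a level therefore sum to $\tilde O(n+\Phi)$. Since $\mu\ge1$,
$$\sum_i z_i^\mu\le\Bigl(\sum_i z_i\Bigr)^\mu=\tilde O((n+\Phi)^\mu).$$
We store $P$ by columns and use sorting to extract blocks, remove empty rows and columns, and merge results. This costs only polylogarithmic factors.

## 8 Conditional Lower Bounds

### 8.1 Minimal SSA Form

Given a Boolean matrix $B$, build a flow graph with a node $y_j$ for each row and a node $z_l$ for each column. The root $r$ has two successors. One has edges to all $y_j$, and the other has edges to all $z_l$. We add the edge $(y_j,z_l)$ whenever $B[j,l]=1$. Finally, we replace the outgoing edges of each node of out-degree more than two by a binary tree. The resulting graph $G_B$ is acyclic. Its size is linear in the number of rows, columns, and ones of $B$.

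A node of in-degree one is in no dominance frontier, since its only predecessor is its parent in $D$. The remaining nodes other than $r$ are the $z_l$ with a nonzero column. Each of them has two internally disjoint paths from $r$, so its parent is $r$. By Lemma 7(2), for every set $R$ of rows,
$$J(\{r\}\cup\{y_j\mid j\in R\})=\{z_l\mid B[j,l]=1\text{ for some }j\in R\}.\tag{1}$$

*Proof of Theorem 2.* In the online matrix-vector problem we receive a $t\times t$ Boolean matrix and then $t$ vectors. We must output each Boolean product before seeing the next vector. The OMv conjecture states that this cannot be done in $O(t^{3-\delta})$ total time for any $\delta>0$. It implies the same bound when the matrix may be preprocessed in polynomial time [17].

Let $B$ be the transpose of the matrix, and preprocess $G_B$. By (1), each product is one frontier query, which we can write in sorted order in $O(t)$ time. The query has $|S|+|J(S)|=O(t)$ and $\Delta(S)=O(t^2)$. Either bound in the theorem would therefore give total time $O(t^{3-\epsilon})$. ∎

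*Proof of Theorem 3.* Section 7 gives one direction. For the other, suppose we want the product $B'B$. We first discard all indices that occur in no nonzero entry. We then take $G_B$ with a variable $x_i$ for each row of $B'$, assigned in $r$ and in each $y_j$ with $B'[i,j]=1$. By (1), $J(S_{x_i})$ is row $i$ of the product. Thus $n$ is linear in the number of ones in the input, and $\Phi$ is the number of ones in the output. ∎

### 8.2 Pruned SSA Form

The $k$-Cycle hypothesis [4, 20] states that for every $\epsilon>0$ there is a constant $\ell$ such that no algorithm detects a cycle of length $\ell$ in a directed graph with $t$ edges in $O(t^{2-\epsilon})$ time. See [19] for related hardness results.

*Proof of Theorem 5.* Fix $\ell$, and let $F$ be a directed graph with $t$ edges and no isolated vertices. By color-coding [2], we can construct in near-linear time $O(\log t)$ colorings with colors $1,\dots,\ell$ such that every $\ell$-cycle is colored $1,\dots,\ell$ in order by one of them. We handle each coloring separately.

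Keep only the edges from color $i$ to color $i+1$ and from color $\ell$ to color 1. For each vertex $v$ of color 1, add a sink $v'$ and redirect the edges into $v$ to $v'$. The result is acyclic, and $v$ reaches $v'$ iff $v$ is on an $\ell$-cycle colored in order.

Add a root $r$ with an edge to every node. Then replace the incoming and outgoing edges of each node by binary trees, so that all in-degrees and out-degrees are at most two. For each $v$ of color 1, introduce a variable $x_v$ that is assigned in $r$ and $v$ and used only in $v'$. The program has size $O(t)$. We claim that the pruned form has a $\phi$-function for $x_v$ iff $v$ reaches $v'$.

Suppose it has one at $w$. Then $v$ reaches $w$ by Lemma 7(2), since no merge path starts in $r$. Also $w$ reaches $v'$, since $x_v$ is live at $w$.

Conversely, suppose $v$ reaches $v'$. By Lemma 7(1) with $a=r$, the node $v'$ has an ancestor $w\ne r$ in $\{v\}\cup J(\{r,v\})$. There is a path from $r$ to $v'$ that avoids $v$, so $w\ne v$. Hence $w\in J(\{r,v\})$, and $v$ reaches $w$. By Lemma 6(2) there is a path from $w$ to $v'$. It avoids $r$, and it avoids $v$ since the graph is acyclic. So $x_v$ is live at $w$, which proves the claim.

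If no $\ell$-cycle is colored in order, the output has no $\phi$-functions and has size $O(t)$. An algorithm as in the theorem then stops within $ct^{2-\epsilon}$ steps for some constant $c$. We run it for that many steps, and report a cycle unless it stops with no $\phi$-functions. This detects $\ell$-cycles in $\tilde O(t^{2-\epsilon})$ time for every fixed $\ell$, contradicting the hypothesis. ∎
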